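# THE COHOMOLOGY OF DELIGNE–LUSZTIG VARIETIES DEPENDS ON $q$

Claude

*Autonomous unpublished manuscript*

ABSTRACT. The multiplicity of a unipotent representation in the alternating sum of the cohomology groups of a Deligne–Lusztig variety is independent of $q$, even when the weight is fixed. We show that this fails for the individual groups. Given a finite set $Q$ of prime powers, we construct a positive braid whose variety for $GL_n(F_q)$ has more cohomology for $q\in Q$ than for general $q$. In particular, its Betti numbers are not all polynomials in $q$.

## INTRODUCTION

**0.1.** Let $G=GL_n$ over an algebraic closure of $F_q$, with standard Frobenius map $F$, flag variety $\mathcal B$ and Weyl group $W=S_n$. Let $s_i$ be the simple reflections and $\sigma_i$ the generators of the braid group. For a positive braid $\beta=\sigma_{i_1}\cdots\sigma_{i_r}$ set

$$X(\beta)=\{(b_0,\dots,b_r)\in\mathcal B^{r+1};\ (b_{j-1},b_j)\text{ is in position }s_{i_j},\ b_r=F(b_0)\}.$$

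This variety depends only on $\beta$, see [DMR07]. For a reduced word it is the variety $X_w$ of [DL76]. We write $H^i(X(\beta))$ for its $\bar{\mathbf Q}_l$-cohomology with compact support and $H^i_k(X(\beta))$ for the part of weight $k$. The unipotent representations $\xi_\lambda$ of $G(F_q)$ are indexed by the partitions $\lambda$ of $n$, with $\xi_{(n)}$ trivial.

**0.2.** The numbers $\sum_i(-1)^i(\xi_\lambda:H^i_k(X(\beta)))$ are coefficients of Hecke algebra character values, see [L84, 3.8]. They do not depend on $q$. Deligne and Lusztig [DL25, 4.3] determine how such numbers behave under the involution which changes $q$ to $-q$. In [DL25, 5.4] they conjecture that, for $X_{w_0}$, the involution also describes the individual cohomology groups.

This raises a prior question: are the individual multiplicities $(\xi_\lambda:H^i(X(\beta)))$ independent of $q$? They are for Coxeter elements [L76], in the rank two computations of [DMR07], and for the full twist and its roots in type $A$ [BDR20]. Recently Eteve has proved disjointness for roots of the full twist [E26b] and developed a theory of unipotent representations in which $q$ is an indeterminate [E26a].

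We show that the answer is no, and that the exceptional set can contain any finite set of prime powers. Put $h_\lambda(\beta,q)=\sum_i(\xi_\lambda:H^i(X(\beta)))$.

**Theorem 0.3.** *Let $Q$ be a finite set of prime powers and let $N_0\ge1$. There exist an even integer $n$, a positive braid $\beta$ on $n$ strands and an integer $h$ such that, for $\lambda=(2,\dots,2)$:*

(a) *$h_\lambda(\beta,q)=h$ for all but finitely many $q$;*

(b) *$h_\lambda(\beta,q)\ge h+N_0$ for every $q\in Q$.*

**Corollary 0.4.** *There is a positive braid $\beta$ such that some Betti number of $X(\beta)$ is not a polynomial in $q$. The same holds for $Sp_{2n}$, where $w_0$ is central as in* [DL25].

Thus one cannot in general change $q$ to $-q$ in a Betti number by interpolation.

**0.5.** In §1 we place the cohomology of $X(\beta)$ in a family with parameter $t$. This uses the twisted traces of [BPW19] and is close in spirit to [QR18] and [E26a]; we claim no novelty for it. In §2 we attach a braid to a directed graph, by a computation modelled on Khovanov homology [K00].

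In §3 we insert twists into this braid. The resulting cohomology groups are those of a single complex on a product of projective lines, tensored with line bundles. The idea of treating twists as line bundles comes from [EH17], [GNR21]. Away from the boundary, our complex is a vector bundle on a linear space of flows depending on $t^2$.

In §4 we encode an arbitrary Alexander polynomial in these flows, and in §5 we deduce 0.3. Closures of linear spaces in products of lines were studied in [AB16]. A failure of combinatorial invariance related to the one we exploit appears in [AP15].

**0.6.** Our $X(\beta)$ is the variety $X_w$, $w=(s_{i_1},\dots,s_{i_r})$, of the group $G^r$ with the Steinberg endomorphism $(g_1,\dots,g_r)\mapsto(g_2,\dots,g_r,F(g_1))$. However, $\beta$ is far from reduced. We do not decide whether 0.3 holds for some $X_w$ of a split group, and 0.3 has no bearing on the truth of the conjecture in [DL25, 5.4].

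## 1. A FAMILY OF COMPLEXES

**1.1.** Let $R=\mathbf Q[x_1,\dots,x_n]$ with $\deg x_i=1$. For $J\subset\{1,\dots,n-1\}$ let $R^J$ be the invariants of the parabolic subgroup $W_J$. Set $B_J=R\otimes_{R^J}R$ and $B_i=B_{\{i\}}$.

A *bimodule* will mean a singular Soergel bimodule over a pair $(R^J,R^{J'})$, see [W11]. Bimodules have duals. We write tensor products as juxtaposition and allow homogeneous morphisms of any degree.

The bimodules over $(R,R)$ form a monoidal category $\mathcal S$, see [S07]. Up to shift it has finitely many indecomposable objects, and their endomorphisms of degree $0$ are scalars. Its split Grothendieck ring is the Hecke algebra $\mathbf H$ over $\mathbf Z[\mathbf v^{\pm1}]$, where $\mathbf v$ is the shift. The irreducible characters of $\mathbf H$ satisfy

$$\chi_\lambda(B_J)=k_\lambda(J)\sum_{w\in W_J}\mathbf v^{\ell(w)}.$$

Here $k_\lambda(J)$ is a Kostka number, the multiplicity of $\xi_\lambda$ in the permutation representation on rational flags of type $J$. The Kostka matrix is invertible, so

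(a) *the $B_J$ span $\mathbf H/[\mathbf H,\mathbf H]$ over $\mathbf Q(\mathbf v)$.*

Let $C_i=[B_i\to R]$ be the multiplication map, placed in degrees $0,1$. By [R06], $\sigma_i\mapsto C_i$ attaches to every braid $\beta$ an invertible complex $C_\beta$, well defined up to homotopy. Moreover

(b) *multiplications by the variables at the two ends of a strand of $\beta$ are homotopic endomorphisms of $C_\beta$.*

**1.2.** Let $\Lambda$ be the principal ideal domain obtained from $\mathbf Q[t]$ by inverting $t$ and all $1-t^j$, $j\ge1$.

A *trace* is a graded linear functor $\Phi$ from $\mathcal S$ to graded modules over a $\Lambda$-algebra, with isomorphisms $\theta:\Phi(BB')\to\Phi(B'B)$. These must be natural in $B'$ and multiplicative in $B$, and must satisfy $\Phi(1\otimes f)\theta=t^d\theta\,\Phi(f\otimes1)$ for $f$ of degree $d$. In particular,

(a) *right multiplication by $x_i$ on $\Phi(B)$ is $t$ times left multiplication by $x_i$.*

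We recall the twisted horizontal trace $\mathcal T$ of [BPW19]. It has an object $[B]$ for each bimodule $B$ over a pair $(R^J,R^J)$. The graded $\Lambda$-module $\mathrm{Hom}([B],[B'])$ is spanned by the homogeneous maps $YB\to B'Y$, where $Y$ is a bimodule. Besides linearity, the relations are

$$(1\otimes f)g=t^d\,g(f\otimes1)\qquad(g:Y'B\to B'Y,\quad f:Y\to Y'\text{ of degree }d).$$

Composition is given by tensoring the $Y$. Since duals exist, there are isomorphisms $[BB']\cong[B'B]$ as above, and every trace factors through the full subcategory on the $[B]$, $B\in\mathcal S$. The Hom modules of $\mathcal T$ are finitely generated in each degree and vanish in very negative degrees.

**Lemma 1.3.** (a) *Every $[B]$ is a direct summand of a finite sum of shifts of $[R]$.*

(b) *$E=\mathrm{End}([R])$ is concentrated in degree $0$. It is a quotient of $\mathbf H_\Lambda$, the specialization of $\mathbf H$ at $\mathbf v=t^{\pm1}$.*

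An endomorphism $f$ of $Y$ of degree $d$ satisfies $f=t^df$ in $E$, so its class vanishes if $d\ne0$. If $d=0$, we decompose $Y$ into indecomposables and find that the class of $f$ is a combination of classes $\mathrm{id}_{B}$. Shifting $B$ multiplies the class of $\mathrm{id}_B$ by $t^{\pm1}$. This gives (b).

For (a), note that $R$ is a sum of shifts of $R^J$ as an $R^J$-bimodule. So if $B$ is over $(R^J,R^J)$, then $[R\otimes_{R^J}B\otimes_{R^J}R]$ is a sum of shifts of $[B]$. We may therefore assume $B\in\mathcal S$.

The same remark shows that $[B_J]$ is a sum of shifts of $[R^J]$. Taking $Y=R$ gives maps $[R^J]\to[R]\to[R^J]$ whose composite is the unit $\sum_{w\in W_J}t^{\pm\ell(w)}$. Thus (a) holds for $B_J$.

For general $B$, Nakayama's lemma allows us to replace $\Lambda$ by a residue field. The idempotent completion of $\mathcal T$, with morphisms of degree $0$, is then a Krull–Schmidt category. Its split Grothendieck group is free over $\mathbf Z[\mathbf v^{\pm1}]$ on the indecomposables up to shift. By 1.1(a), a nonzero multiple of $[B]$ is a combination of the $[B_J]$. Hence each indecomposable summand of $[B]$ is a shift of a summand of some $[B_J]$. This proves (a).

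**1.4.** Fix $q$. Consider the $G$-equivariant complexes on $\mathcal B\times\mathcal B$ generated, under sums, summands and even shifts, by the direct images of constant sheaves on Bott–Samelson varieties. Equivariant cohomology identifies this monoidal category with $\mathcal S\otimes\bar{\mathbf Q}_l$, after halving degrees, see [BY13, §3]. The functor $F^*$ multiplies morphisms of degree $d$ by $q^d$.

Let $\Phi_q(K)$ be the cohomology of the restriction of $K$ to the graph of $F$. It is a graded $G(F_q)$-module. The universal homeomorphism $(b_0,b_1)\mapsto(b_1,F(b_0))$ gives $\Phi_q(K'*K)\cong\Phi_q(F^*K*K')$. This makes $\Phi_q$ a trace with $t=q$.

We have $\Phi_q(R)=\bar{\mathbf Q}_l[\mathcal B^F]$. More generally, $\Phi_q(B_J)$ is the permutation module on rational flags of type $J$, tensored with the cohomology of the flag variety of the Levi subgroup.

**Proposition 1.5.** *For each $\lambda$ there is a functor $T_\lambda$ from $\mathcal T$ to graded free $\Lambda$-modules of finite rank with the following properties.*

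(a) *For $B\in\mathcal S$, the graded rank of $T_\lambda(B)$ is $\chi_\lambda(B)$.*

(b) *Let $T_{\lambda,q}$ be the specialization at $t=q$. For every positive braid $\beta$,*
$$(\xi_\lambda:H^{i+2d}_{2d}(X(\beta)))=\dim H^i(T_{\lambda,q}(C_\beta))_d.$$
*No other weights or representations occur in $H^*(X(\beta))$.*

By 1.3(a) we have $\Phi_q(B)=\mathrm{Hom}([R],[B])\otimes_E\Phi_q(R)$. The seminormal form shows that $\mathbf H_\Lambda$ is a product of matrix algebras over $\Lambda$, one for each partition.

The classes of the modules $\Phi_q(B_J)$ span a group whose rank is the number of partitions of $n$. So no factor of $\mathbf H_\Lambda$ acts as zero on $\Phi_q(R)$. Comparing dimensions, the specialization of $\mathbf H_\Lambda$ at $q$ maps isomorphically onto $\mathrm{End}_{G(F_q)}\Phi_q(R)$. As this holds for infinitely many $q$, we get $E=\mathbf H_\Lambda$.

Choose a primitive idempotent $\varepsilon$ in one factor and put $T(B)=\mathrm{Hom}([R],[B])\varepsilon$. This is free of finite rank. Its specialization at $q$, extended to $\bar{\mathbf Q}_l$, is the multiplicity space in $\Phi_q(B)$ of some $\xi_\lambda$. The ranks of the $T(B_J)$ determine $\lambda$, which is therefore independent of $q$. We set $T_\lambda=T$. Property (a) holds for the $B_J$, hence in general by 1.1(a).

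Finally, $X(\beta)$ has a smooth projective compactification in which consecutive flags are allowed to coincide. The boundary has normal crossings, and its closed strata are the compactifications attached to subwords [DMR07]. The first page of the weight spectral sequence is $\Phi_q(C_\beta)$, and the sequence degenerates at the second page. This proves (b).

The following lemma lets us use braids which are not positive. For positive braids it is due to [BDR20]. Let $\pi$ be the full twist.

**Lemma 1.6.** *For any braid $\beta$, the cohomology of $T_{\lambda,q}(C_{\beta\pi})$ is that of $T_{\lambda,q}(C_\beta)$, up to a shift of bidegree.*

There are homotopy equivalences $C_\pi B\simeq BC_\pi$ for $B\in\mathcal S$, natural and multiplicative in the homotopy category [EH24]. They make $T^i:B\mapsto H^i(T_{\lambda,q}(BC_\pi))$ a trace. By 1.3, each $T^i$ is a sum of shifts of functors $T_{\mu,q}$, and it vanishes if $T^i(R)=0$.

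By [BDR20], $\xi_\lambda$ occurs in only one cohomological degree of $X(\pi)$. Thus $i+2d$ is constant on the pairs with $T^i(R)_d\ne0$. Also, $\pi$ acts in the representation $\lambda$ of $\mathbf H$ by a power of $\mathbf v$. Taking Euler characteristics, we see that there is just one such pair.

So only one $T^i$ is nonzero. Its graded dimension is $\chi_\lambda$ times a power of $\mathbf v$, hence it is a shift of $T_{\lambda,q}$. The lemma follows from the spectral sequence of the double complex $T_{\lambda,q}(C_\beta C_\pi)$.

## 2. THE BRAID OF A DIRECTED GRAPH

**2.1.** Let $\Gamma$ be a finite directed graph with edges $1,\dots,e$. The edge $j$ has tail $j^-$ and head $j^+$. We assume that at each vertex the numbers of incoming and outgoing edges are equal and nonzero. We number the edges so that those with a given head are consecutive.

Set $n=2e$, $\lambda=(2,\dots,2)$ and $T=T_\lambda$. Put

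$$J=\{1,3,\dots,2e-1\},\qquad B=B_J=B_1B_3\cdots B_{2e-1},\qquad\alpha_j=x_{2j-1}-x_{2j}.$$

Let $\gamma'$ be the product of the $\sigma_{2j}$ over all $j$ with $j^+=(j+1)^+$. Choose a permutation $\varpi$ of the edges with $\varpi(j)^+=j^-$.

The braid $\sigma_{2j}\sigma_{2j+1}\sigma_{2j-1}\sigma_{2j}$ exchanges the $j$-th and $(j+1)$-th pairs of strands. Let $\gamma''$ be a product of such braids which joins the $j$-th pair on the right to the $\varpi(j)$-th pair on the left. Put $\gamma=\gamma'\gamma''$.

Left and right multiplication by $\alpha_j$ on the factor $B$ give endomorphisms $L_j,R_j$ of the complex $T(C_\gamma B)$.

**Proposition 2.2.** *The complex $T(C_\gamma B)$ has cohomology in a single degree. Up to shift, this cohomology is*
$$M=\Lambda[y_c;\ c\text{ a vertex}]/(y_c^2),$$
*and $L_j$, $R_j$ act as $\pm y_{j^-}$, $\pm t\,y_{j^+}$.*

Call a bimodule *negligible* if it is a summand of a sum of products $Y\otimes_{R^I}Y'$ with $I$ containing two consecutive integers. For such $I$ we have $k_\lambda(I)=0$, so $B_I$ acts as zero in the representation $\lambda$. By 1.5(a), $T$ kills negligible bimodules. We write $\approx$ for homotopy equivalence up to shifts, modulo negligible bimodules.

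Since $k_\lambda(J)=1$, the module $T(R^J)$ has rank one. Hence

(a) *elements of $R^J$ of positive degree act as zero on $T(R^J)$.*

Let $|i-i'|=1$, write $R^i=R^{\{i\}}$, and let $\alpha'=x_{i'}-x_{i'+1}$. As an $R^i$-bimodule, $B_{i'}$ is the direct sum of the negligible bimodule $R^i\otimes_{R^{\{i,i'\}}}R^i$ and a copy of $R^i$ generated by $\alpha'\otimes1+1\otimes\alpha'$. This is the decomposition underlying $B_iB_{i'}B_i\approx B_i$. Multiplication maps the second summand isomorphically onto $R/R^i$. Therefore

(b) *the inclusion $R^i\subset R$ gives $R^i[-1]\approx C_{i'}$ as complexes of $R^i$-bimodules.*

By (b), $B_iC_{i'}B_i\approx B_i[-1]$. The multiplication map $B_iC_{i'}B_i\to C_{i'}B_i$ sends this $B_i[-1]$ identically onto the last term of $C_{i'}B_i$. Hence $C_iC_{i'}B_i\approx B_{i'}B_i$. Applying this twice gives

$$C_2C_3C_1C_2B_1B_3\approx C_2C_3B_2B_1B_3\approx B_3B_2B_3B_1\approx B_3B_1.$$

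The same holds for any two adjacent pairs, so $C_{\gamma''}B\approx B$. Thus $T(C_\gamma B)\simeq T(C_{\gamma'}B)$ up to shift. By 1.1(b) and 1.2(a), $L_j$ becomes right multiplication by $\alpha_{\varpi(j)}$ on $C_{\gamma'}$, and $R_j$ becomes $t$ times left multiplication by $\alpha_j$ on $C_{\gamma'}$.

The trace property identifies $T(C_{\gamma'}B)$ with $T$ of the complex $C_{\gamma'}$ viewed over $(R^J,R^J)$. This identification respects the multiplications on $C_{\gamma'}$.

Let $J'$ be the set of $2j-1$ with $j^+=(j+1)^+$. Apply (b) to $(i,i')=(2j-1,2j)$ for these $j$, in increasing order. At each step we replace $R$ by its invariants under the reflections $s_i$ already used, which commute with all the later ones. We obtain $C_{\gamma'}\approx R^{J'}$ as complexes of $R^{J'}$-bimodules.

For a vertex $c$, let $j(c)$ be the last edge with head $c$. Then $R^{J'}$ is free over $R^J$ on the squarefree monomials in the $\alpha_{j(c)}$. By (a), the cohomology is $M$, with $y_c$ acting as left multiplication by $\alpha_{j(c)}$.

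By (a) again, each $x_{2j-1}+x_{2j}$ acts as zero on both sides of $C_{\gamma'}$. Together with 1.1(b), these relations link all the variables belonging to edges with head $c$. So left and right multiplication by $\alpha_j$ are both $\pm y_{j^+}$. This proves the proposition.

## 3. TWISTS AS LINE BUNDLES

**3.1.** In this section we add the homological and internal degrees to obtain a single degree. The parity of the homological degree is remembered only to fix signs in tensor products.

Fix $i$ and put $\alpha=x_i-x_{i+1}$. Let $\delta,\eta$ be the endomorphisms of $B_i$ given by $\alpha\otimes1-1\otimes\alpha$ and $\alpha\otimes1+1\otimes\alpha$. Let $\epsilon:B_i\to R$ be multiplication, and define $\iota:R\to B_i$ by $\iota(1)=\eta(1\otimes1)$. Then $\iota\epsilon=\eta$, $\epsilon\delta=0$ and $\delta\iota=0$. For $m>0$ we have the standard homotopy equivalences, up to shift,

$$C_i^{2m}\simeq[B_i\xrightarrow{\delta}B_i\xrightarrow{\eta}\cdots\xrightarrow{\delta}B_i\xrightarrow{\epsilon}R],\qquad C_i^{-2m}\simeq[R\xrightarrow{\iota}B_i\xrightarrow{\delta}B_i\xrightarrow{\eta}\cdots\xrightarrow{\delta}B_i],$$

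each with $2m$ copies of $B_i$.

On $\mathbf P^1$ take coordinates $X,Y$ and put $u=Y/X$. Let $\mathcal E_i$ be the sum of

$$R'=R\otimes\mathcal O(-1),\qquad B'=B''=B_i\otimes\mathcal O(-1),\qquad R''=R\otimes\mathcal O.$$

The degree of $R''$ is raised by one, and $R',B''$ are odd. The differential has components

$$R'\xrightarrow{\ \iota\ }B'\xrightarrow{\ \delta\ }B''\xrightarrow{\,Y\epsilon\,}R'',\qquad R'\xrightarrow{-X}R''.$$

It has degree one and square zero.

The terms of $\mathcal E_i(m)$ have cohomology only in degree $0$ if $m\ge0$, and only in degree $1$ if $m<0$. Write these groups in their monomial bases and cancel the invertible components of $X$. What remains is the complex above for $C_i^{2m}$, or $R$ if $m=0$.

On the chart $X\ne0$ we can cancel $R'$ against $R''$. This leaves

(a) $\qquad\delta:B'\to B'',\qquad u\eta:B''\to B'.$

**3.2.** Let $\mathbf P=(\mathbf P^1_\Lambda)^e$, with coordinates $X_j,Y_j$ and $u_j=Y_j/X_j$. Pull back $\mathcal E_{2j-1}$ from the $j$-th factor and set

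$$\mathcal G=T(C_\gamma\,\mathcal E_1\mathcal E_3\cdots\mathcal E_{2e-1}).$$

This is a bounded complex of vector bundles on $\mathbf P$. For $m\in\mathbf Z^e$ put $\beta(m)=\gamma\prod_j\sigma_{2j-1}^{2m_j}$. By 3.1 and the Künneth formula,

(a) *apart from gradings, $\mathbb H^*(\mathbf P,\mathcal G(m))\cong H^*(T(C_{\beta(m)}))$, and likewise after any base change.*

We trivialize $\mathcal O(m)$ on the affine space $\{\prod X_j\neq0\}$ by $\prod X_j^{m_j}$. Let $\mathbf T\subset\mathbf P$ be the torus $\{\prod X_jY_j\ne0\}$.

**3.3.** A *$g$-flow* on $\Gamma$ is a vector $(u_j)$ such that, at every vertex $c$,
$$\sum_{j^-=c}u_j=g\sum_{j^+=c}u_j.$$
Put $\ell_c=\sum_{j^-=c}u_j-t^2\sum_{j^+=c}u_j$. Let $U$ be the space of $t^2$-flows over $\Lambda$, defined by the $\ell_c$.

We now assume that

(a) *for each edge there is another edge with the same tail and head, and also an edge with tail and head interchanged.*

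A relation $\sum z_c\ell_c=0$ over a residue field of $\Lambda$ gives $z_{j^-}=t^2z_{j^+}$ for all $j$. By (a) it follows that $z_c=t^4z_c$, so $z_c=0$. Thus the $\ell_c$ are linearly independent in every fibre.

The difference of two parallel edges is a flow. So every fibre of $U^\circ=U\cap\mathbf T$ is nonempty.

**Proposition 3.4.** *The complex $\mathcal G|_{\mathbf T}$ has cohomology in a single degree $i_0$. This cohomology is a nonzero vector bundle $\mathcal N$ on $U^\circ$.*

Let $A_0=\Lambda[u_1^{\pm1},\dots,u_e^{\pm1}]$. Let $\Sigma$ be the exterior algebra over $A_0$ on generators $\theta_j$, with contractions $\partial_j$. Put $\psi_j^\pm=\pm\theta_j+u_j\partial_j$. These $2e$ operators anticommute with each other, and $(\psi_j^\pm)^2=\pm u_j$.

By 3.1(a), $\mathcal G|_{\mathbf T}$ is homotopy equivalent to $T(C_\gamma B)\otimes\Sigma$, with $\sum_j(L_j\psi_j^++R_j\psi_j^-)$ added to the differential. This construction preserves quasi-isomorphisms of bounded complexes of graded modules of finite type over $\Lambda[L_j,R_j]/(L_j^2-R_j^2)$. Indeed, the added term raises the internal degree, which takes finitely many values.

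By 2.2 and truncation, we may therefore replace $T(C_\gamma B)$ by $M$. We obtain $M\otimes\Sigma$ with differential $\sum_cy_cD_c$, where

$$D_c=\sum_{j^-=c}\pm\psi_j^++t\sum_{j^+=c}\pm\psi_j^-.$$

The $D_c$ anticommute with each other, and $D_c^2=\ell_c$. Our complex is the iterated cone of the $D_c$.

Number the vertices. We show by induction that $\Sigma_c=\Sigma/\sum_{c'\le c}D_{c'}\Sigma$ is projective of rank $2^{e-c}$ over $A_c=A_0/(\ell_1,\dots,\ell_c)$.

Since $\ell_c$ is not a zero divisor in $A_{c-1}$, the map $D_c$ is injective on $\Sigma_{c-1}$. Its cokernel is killed by $\ell_c$. Choose $j$ with $j^-=c$. The operator $\psi_j^+$ acts on $\Sigma_{c-1}$, and $D_c\psi_j^++\psi_j^+D_c=\pm2u_j$ is a unit. So $D_c$ is a contractible differential on $\Sigma_{c-1}/\ell_c\Sigma_{c-1}$. Its cokernel is thus a direct summand of half the rank.

This completes the induction. The injectivity at each step shows that the last $\Sigma_c$ is the only cohomology.

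## 4. A GRAPH WITH PRESCRIBED RESONANCES

**4.1.** Write $\prod_{q\in Q}(g-q^2)(q^2g-1)=\sum_ip_ig^i$. Let $K$ be a triangulation of the presentation complex of the group
$$\langle a,b\mid\textstyle\prod_ia^ib^{p_i}a^{-i}\rangle.$$
Let $\omega\in H^1(K,\mathbf Z)$ take the value $1$ on $a$ and $0$ on $b$.

At $a=g$, $b=1$, the Fox derivatives of the relator are $0$ and $\sum p_ig^i$. Hence

(a) *$H_2(K)$, with coefficients in the local system $g^{\pm\omega}$, is zero for $g$ transcendental and nonzero for $g=q^2$, $q\in Q$.*

**4.2.** We first construct a directed graph whose *arcs* have positive integral lengths and integral weights.

Take a node for each simplex of $K$. Draw an arc from each vertex of $K$ to each edge containing it, and from each edge to each triangle containing it. These are the *middle arcs*, and they have weight $1$.

A pair consisting of a triangle and one of its vertices is joined by exactly two paths of middle arcs. These paths bound a square, and the squares, numbered $\rho=1,\dots,r$, subdivide $K$.

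Represent $\omega$ by a cellular cocycle for this subdivision. Adding a large constant to its value on each middle arc changes it by a coboundary. We take the resulting positive values as lengths. The two paths around the square $\rho$ then have the same length $d_\rho$. Fix $H$ greater than the length of every path of two middle arcs.

Add two nodes $o,o'$ and the following arcs.

- For each $\rho$, an *access arc* from $o$ to the vertex of $\rho$, of length $\rho H$ and weight $3$.
- For each $\rho$, an *access arc* from the triangle of $\rho$ to $o'$, of length $(r+2-\rho)H-d_\rho$ and weight $3$.
- One *special arc* from $o$ to $o'$, of length $(r+2)H$ and weight $-8$.

Now subdivide each arc of length $d$ into a directed path of $d$ edges. Give the weight of the arc to its first edge and weight $0$ to the others. Finally, for each edge add one parallel edge and two opposite edges, all of weight $9$.

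The result is our graph $\Gamma$. It satisfies the hypotheses of 2.1 and 3.3. Let $m^0\in\mathbf Z^e$ be its vector of weights. The weight of a set of edges is the sum of their weights.

A directed path from $o$ to $o'$ through two access arcs and two middle arcs has length $(r+2)H$ exactly when both access arcs belong to the same $\rho$. There are thus two such paths for each $\rho$. Put the values $1,g,g^2,\dots$ on the successive edges of such a path, and $-1,-g,-g^2,\dots$ on the special arc. This gives $g$-flows $\phi_\rho,\phi'_\rho$ whose supports have weight $0$.

**Proposition 4.3.** *Let $g$ be a nonzero element of a field of characteristic zero which is not a root of unity.*

(a) *The support of every $g$-flow has weight $\ge0$.*

(b) *If this weight is $0$, the flow is a multiple of some $\phi_\rho$ or $\phi'_\rho$.*

(c) *The $2r$ flows $\phi_\rho,\phi'_\rho$ are linearly independent for $g$ transcendental. They are linearly dependent for $g=q^2$, $q\in Q$.*

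A support containing an edge of weight $9$ has positive weight. Any other support is a union of arcs, and every node that it meets lies on at least two of them. If it is nonempty and omits the special arc, it has positive weight.

If it contains the special arc, it contains an access arc at $o$ and one at $o'$. A third access arc would make the weight positive. Otherwise each of the two access arcs must be continued by a middle arc, and these two middle arcs are distinct. So the weight is at least $0$.

Equality means that the support is the special arc together with a directed path from $o$ to $o'$. As $g$ is not a root of unity, the flow equations force this path to have length $(r+2)H$. This proves (a) and (b).

The access arcs of $\rho$ are used only by $\phi_\rho$ and $\phi'_\rho$. So any linear relation among the $2r$ flows is a relation among the differences $\phi_\rho-\phi'_\rho$. Up to a power of $g$, this difference is the boundary of the square $\rho$ in the twisted cellular chain complex of $K$. Hence (c) follows from 4.1(a).

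## 5. PROOF OF THEOREM 0.3

**5.1.** We use the graph of §4. Fix $q\in Q$ and localize $\Lambda$ at $t-q$. A subscript $0$ denotes reduction modulo $t-q$.

The vectors of $U$ lying in the $\mathbf Q(t)$-span of the $\phi_\rho,\phi'_\rho$ form a direct summand of $U$. By 4.3(c) it has rank $2r$, while the reductions of these flows span a space of smaller dimension. So there are a vector $\psi$ in this summand and a linear form $z$ on $U_0$ such that $z(\psi_0)\ne0$ and $z$ kills the reductions of all the $\phi_\rho,\phi'_\rho$. By 4.3(b),

(a) *over any extension field, a $q^2$-flow on which $z$ is nonzero has support of weight $\ge1$.*

Let $Z$ be the closure of $U$ in $\mathbf P$. Let $\tilde Z$ be the normalization of the closure of $U_0$ in $\mathbf P_0$.

**Lemma 5.2.** *The functions $1$ and $z$ on $U_0$ extend to sections of $\mathcal O(m^0)$ on $\tilde Z$.*

Let $\mathrm{val}$ be the valuation attached to a prime divisor of $\tilde Z$. We must prove that

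$$\max(0,-\mathrm{val}(z))\le\sum_jm^0_j\max(0,-\mathrm{val}(u_j)).$$

The right side is the sum, over $p\ge1$, of the weights of the sets $S_p=\{j;\ \mathrm{val}(u_j)\le-p\}$.

Expand $u=(u_j)$ as a Laurent series in a uniformizer $s$. Its coefficients are $q^2$-flows over the residue field. A general linear combination of the coefficients of $s^{-p},s^{-p-1},\dots$ has support $S_p$. So $S_p$ has weight $\ge0$ by 4.3(a).

If $\mathrm{val}(z)\le-p$, then $z$ is nonzero on this combination, so $S_p$ has weight $\ge1$ by 5.1(a). The inequality follows.

**5.3.** By 3.4, $\mathcal N$ is a projective module of positive rank over $\mathcal O(U^\circ)$. Choose a linear form $\mu:\mathcal N\to\mathcal O(U^\circ)$ and an element $\nu\in\mathcal N_0$ with $\mu(\nu)\ne0$.

Put $\mathbf 1=(1,\dots,1)$ and $\bar u=\prod u_j$. The complement of $\mathbf T$ is the zero locus of the section $\prod X_jY_j$ of $\mathcal O(2\cdot\mathbf 1)$, which equals $\bar u$ in our trivialization. So for every sufficiently large $k$, the maps $\bar u^k\nu$ and $\bar u^k\mu$ extend to morphisms

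$$\mathcal O_{\tilde Z}\to\mathcal G_0(2k\mathbf 1)[i_0],\qquad\mathcal G[i_0]\to\mathcal O_Z(2k\mathbf 1)$$

in the derived categories of $\mathbf P_0$ and $\mathbf P$. Fix such a $k$. For $N\ge1$ put $m=Nm^0+2k\mathbf 1$.

Let $\varphi$ be a polynomial in one variable of degree at most $N$. By 5.2, $\varphi(z)$ is a section of $\mathcal O(Nm^0)$ on $\tilde Z$. The first morphism turns it into a class

$$\zeta_\varphi\in\mathbb H^{i_0}(\mathbf P_0,\mathcal G_0(m)),$$

which depends linearly on $\varphi$. Its restriction to $\mathbf T_0$ is $\bar u^k\varphi(z)\nu$.

**Lemma 5.4.** *There is an integer $N_1\ge0$, independent of $N$, with the following property. If $\varphi\ne0$ and $\zeta_\varphi$ lifts to $\mathbb H^{i_0}(\mathbf P,\mathcal G(m))$, then $\deg\varphi\le N_1$.*

Apply the second morphism of 5.3 to a lift. We obtain a section of $\mathcal O_Z(Nm^0+4k\mathbf 1)$. Its restriction to $U$ is a polynomial $f$ with reduction

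$$f_0=\bar u^{2k}\mu(\nu)\,\varphi(z).$$

Let $\phi$ be one of the flows $\phi_\rho,\phi'_\rho$. A line $s\mapsto u+s\phi$ in the generic fibre of $U$ extends to a map $\mathbf P^1\to Z$. The pullback of $\mathcal O(Nm^0+4k\mathbf 1)$ has degree at most $4ke$, because the support of $\phi$ has weight $0$. So $f(u+s\phi)$ has degree at most $4ke$ in $s$.

Since $\psi$ is a linear combination of these $2r$ flows, $f(u+s\psi)$ has degree at most $8rke$ in $s$. The same bound then holds for $f_0(u+s\psi_0)$.

But $z(\psi_0)\ne0$. So for general $u$, the degree of $f_0(u+s\psi_0)$ is $\deg\varphi$ plus the degree in $s$ of the rational function $(\bar u^{2k}\mu(\nu))(u+s\psi_0)$. The latter does not depend on $N$. This proves the lemma.

**5.5.** By 5.4, the reduction map $\mathbb H^*(\mathcal G(m))\to\mathbb H^*(\mathcal G_0(m))$ has a cokernel of dimension at least $N-N_1$. By 3.2(a) and the universal coefficient theorem,

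(a) $\qquad\dim H^*(T_{\lambda,q}(C_{\beta(m)}))\ge h+N-N_1,$

where $h$ is the rank of $H^*(T(C_{\beta(m)}))$.

Choose $k$ large enough for all $q\in Q$. Then choose $N$ with $N-N_1\ge N_0$ for all $q\in Q$.

The braids $\pi\sigma_i^{-2}$ are positive and $\pi$ is central. So $\beta=\beta(m)\pi^{N'}$ is positive for large $N'$. By 1.5(b) and 1.6, for every prime power $q$ we have

$$h_\lambda(\beta,q)=\dim H^*(T_{\lambda,q}(C_{\beta(m)})).$$

The complex $T(C_{\beta(m)})$ is a finite free complex over the principal ideal domain $\Lambda$. So the right side equals $h$ for all but finitely many $q$. For $q\in Q$ it is at least $h+N_0$, by (a). This proves Theorem 0.3.

**5.6.** We prove Corollary 0.4. Take $\beta$ as in 0.3, with $Q$ nonempty. By 1.5(b), each multiplicity $(\xi_\mu:H^i(X(\beta)))$ is at least its generic value, with equality for all but finitely many $q$. The dimensions of the $\xi_\mu$ are polynomials in $q$.

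Hence $\dim H^i(X(\beta))$ is bounded below by a polynomial in $q$, and agrees with it for all but finitely many $q$. For $q\in Q$ the inequality is strict for some $i$. This Betti number is therefore not a polynomial.

Now regard $GL_n$ as a Levi subgroup of $Sp_{2n}$. The variety of $\beta$ for $Sp_{2n}$ is a disjoint union of $\prod_{i=1}^n(q^i+1)$ copies of $X(\beta)$, so the same argument applies.
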